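\documentclass[pre,aps,reprint,floatfix,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\asi{{\it a}-Si}
\def\AAI{\AA$^{-1}$}
\DeclareMathOperator{\cas}{cas}

\begin{document}

\title{The first sharp diffraction peak of amorphous silicon from the bond length and the bond-angle distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first sharp diffraction peak (FSDP) of amorphous silicon ({\asi}) has been traced to radial correlations extending over 15--20~{\AA}, which had to be supplied by atomistic models. Here the peak is derived from nearest-neighbor geometry. In the Bethe approximation for a fully bonded tetrahedral network, the structure factor takes the form $1/S(Q)=K(Qd/2)-1+u(Q)$. Here $d$ is the bond length, $u$ is a residual repulsion that is assumed to vary slowly, and $K$ is fixed by the bond-angle distribution through an explicit variational principle. For the bond-angle width of {\asi}, two-sided bounds prove that $K$ has a local minimum in $4.4<Qd<4.8$. Interpolation places it at $Q_0=4.65/d=1.97$~{\AAI}, with no fitted parameter, against measured values of 1.95--2.02~{\AAI}. The minimum occurs where a density wave can be carried most cheaply by an octupolar wave of tetrahedral orientations. With one constant fixed by the peak height, the theory gives a width of 0.46~{\AAI}, which is 15--20\% below x-ray values. It also accounts for the 15--20~{\AA} range and for the role of the even radial shells.
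\end{abstract}

\keywords{Amorphous silicon, First sharp diffraction peak, Static structure factor, Bethe approximation}
\maketitle

\section{Introduction}

Most network glasses scatter strongly at a wavevector well below that associated with their nearest-neighbor distance. This first sharp diffraction peak (FSDP) is the usual experimental signature of medium-range order. It has been attributed to the ordering of voids~\cite{Elliott}, to quasi-Bragg planes~\cite{Gaskell}, and to the propagation of second-neighbor correlations~\cite{Uhlherr}.

For amorphous silicon ({\asi}), Dahal, Warren, and Biswas~\cite{DWB} decomposed the peak into contributions from the radial shells of models with up to 6000 atoms. They found that it is built from correlations within 15~{\AA}, chiefly those of the second and fourth shells. They also proposed that its position $Q_0$ is inversely proportional to $\langle R_2^3\rangle$, where $R_2$ is a second-shell distance. Dahal, Elliott, and Biswas~\cite{DEB} used models of up to 400,000 atoms and put the relevant range at 20~{\AA}. Most recently, Zhang {\it et al.}~\cite{Zhang} showed that ring centers are spaced with the period $2\pi/Q_0$, and found a decay length of about 4.5~{\AA} for the atomic pair correlations. In all of these studies the medium-range structure is an input.

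Two other approaches identify a length geometrically. Christie, Taraskin, and Elliott~\cite{Christie} related the peak to the most widely spaced planes of the crystal, which for diamond gives $Q_0d=3\pi/2$, with $d$ the bond length. Shi and Tanaka~\cite{Shi} related it to the height of the tetrahedral unit. These assignments give a good position, but they do not calculate the structure factor of a random network from its local geometry.

On the analytical side, the dependence of the radial distribution on dihedral angles was treated by Temkin, Paul, and Connell~\cite{Temkin}. Density functionals for bonded networks go back to Bethe~\cite{Bethe}, to polymer theory~\cite{LGK}, and to Wertheim~\cite{Wertheim}. The common Wertheim-type functionals omit the arrangement of the bonding sites, and so lose accuracy when a tetrahedral network forms~\cite{Stopper}. Orientational structure has been restored numerically~\cite{Simon}, and simulations show that angular flexibility controls the strength of the prepeak~\cite{Saika}. The free energy used below belongs to this family. The idea that connectivity selects a wavevector, while a featureless interaction sets only the intensity, is taken from Leibler's theory of block copolymers~\cite{Leibler}.

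The purpose of this paper is to calculate the FSDP with no medium-range input, no rings, and no reference crystal. We solve the linear response of the Bethe free energy with the full tetrahedral geometry retained. The result is Eq.~\eqref{main}, from which the peak follows at $Q_0\approx4.65/d$. To our knowledge, this solution, the bounds on it, and the mechanism it reveals are new. The link between Eq.~\eqref{main} and real {\asi} rests on two approximations, which are stated in Sec.~II. The bounds involve no further approximation. All theoretical numbers were obtained by hand from the formulas given, and no simulations are reported.

Section~II defines the model and derives its structure factor. Section~III treats the position, origin, intensity, and width of the peak, and its relation to the radial shells. Section~IV contains the conclusions.

\section{Models and Methods}

Consider $N$ atoms at number density $n_0$. Each carries four half-bonds of length $d/2$, with directions $\Omega=(\bm e_1,\dots,\bm e_4)$. The bond-bending energy defines a probability measure $p(d\Omega)$ that is invariant under rotations and under permutations of the bonds. Two half-bonds can join if their ends coincide and their directions are opposite. Every half-bond must be joined, and there is no dihedral potential. The network is taken to be in equilibrium at the temperature $T$ at which its structure froze.

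Let $\nu(\bm r,\Omega)$ be the density of atoms with respect to $d^3r\,p(d\Omega)$. Let $\mu(\bm x,\bm e)$ be the resulting density of half-bonds that end at $\bm x$ with direction $\bm e$, the measure $d\bm e$ being normalized to one. Complete bonding requires
\begin{equation}
\mu(\bm x,\bm e)=\mu(\bm x,-\bm e).
\label{match}
\end{equation}
Divide $(\bm x,\bm e)$ space into small cells. Two opposite cells holding $M$ half-bonds each can be joined in $M!$ ways. Applying Stirling's formula to these factors and to the placement of the atoms gives, up to a term proportional to $N$,
\begin{equation}
\frac{F}{k_BT}=\int\nu\ln\nu-\frac12\int\mu\ln\mu+\frac{F_{\rm res}}{k_BT}.
\label{F}
\end{equation}
The factor $1/2$ counts each pair of cells once. The two approximations are as follows.

(i) Stirling's formula is used in every cell. This is the Bethe approximation, in which short rings carry no weight.

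(ii) The remainder $F_{\rm res}$, which contains excluded volume and ring corrections, is taken to depend on the number density alone. It adds a term $u(Q)$ to the inverse structure factor, and $u$ is assumed to vary slowly across the FSDP, as it does for a short-ranged interaction.

We now expand about the uniform state $\nu=n_0$, $\mu=4n_0$. Write $\nu/n_0=1+{\rm Re}[\chi(\Omega)e^{i\bm Q\cdot\bm r}]$, with $\chi$ symmetric in the four bonds, and define
\[
k=Qd/2,\qquad t=\hat{\bm Q}\cdot\bm e .
\]
Let $\psi(\bm e)$ be the average of $\chi$ at fixed $\bm e_1=\bm e$. Since a half-bond ends at $\bm x=\bm r+\bm e\,d/2$, the relative modulation of $\mu$ has amplitude $\psi(\bm e)e^{-ikt}$. Equation~\eqref{match} therefore becomes
\begin{equation}
\psi(\bm e)=e^{ikt}\eta(\bm e),\qquad \eta(-\bm e)=\eta(\bm e).
\label{constraint}
\end{equation}
The linear terms of Eq.~\eqref{F} vanish at fixed $N$. The quadratic terms are proportional to
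\begin{equation}
\langle|\chi|^2\rangle-2\langle|\psi|^2\rangle+u(Q)\,|\langle\chi\rangle|^2 .
\label{quad}
\end{equation}
For Gaussian fluctuations, $1/S(Q)$ is the minimum of this form at unit density amplitude, $\langle\chi\rangle=1$. The normalization is fixed by the ideal gas, for which only the first term is present and $S=1$.

The minimization over $\chi$ at fixed $\psi$ can be done exactly. A function whose average at fixed $\bm e_1$ vanishes is orthogonal to every sum $\sum_a h(\bm e_a)$, and it only adds to $\langle|\chi|^2\rangle$. Hence the optimal $\chi$ is such a sum. Let $h_l$ and $\psi_l$ be the components of $h$ and $\psi$ of spherical-harmonic degree $l$. By the addition theorem, $\psi_l=w_lh_l$, where
\begin{equation}
w_l=1+3\langle P_l(\cos\theta)\rangle
\label{w}
\end{equation}
and $\theta$ is the bond angle. It follows that $\langle|\chi|^2\rangle=4\sum_l w_l\langle|h_l|^2\rangle$, and the first two terms of Eq.~\eqref{quad} become
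\begin{equation}
\sum_l\lambda_l\langle|\psi_l|^2\rangle,\qquad \lambda_l=\frac{4}{w_l}-2 .
\label{lam}
\end{equation}
Thus $p$ enters only through the bond-angle distribution. Since $w_0=4$, we have $\lambda_0=-1$.

We work with $\lambda_l\ge0$ for all $l\ge1$. Components that are not axially symmetric about $\bm Q$ then decouple from the density and can be dropped. The real and imaginary parts of $\eta(t)$ contribute additively, so $\eta$ can be taken real. In Eq.~\eqref{constraint}, the even harmonics come from $\eta\cos kt$ and the odd ones from $i\eta\sin kt$. With $\cas x=\cos x+\sin x$ and $\langle f\rangle=\frac12\int_{-1}^1f\,dt$, we obtain
\begin{gather}
\frac1{S(Q)}=K(k)-1+u(Q),\label{main}\\
K(k)=\min_{\eta\ {\rm even}}\ \frac{1}{m_0^2}\sum_{l\ge1}(2l+1)\lambda_l\,m_l^2,\label{K}
\end{gather}
where $m_l=\langle P_l\,\eta\cas kt\rangle$.

As a check, consider freely jointed bonds, for which $\lambda_l=2$ for $l\ge1$. The minimizer is $\eta=\cos kt$, and $K=4/(1+s)-2$ with $s=\sin(Qd)/(Qd)$. For $u=0$ this gives $S=(1+s)/(1-3s)$. That is the sum $1+\sum_{n\ge1}4\cdot3^{n-1}s^n$ over the shells of a fourfold tree, as it should be.

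For {\asi}, we let each bond of a randomly oriented regular tetrahedron undergo an independent rotational diffusion. Then
\begin{equation}
w_l=1+3P_l(-\tfrac13)\,e^{-l(l+1)\sigma^2/2},
\label{wsigma}
\end{equation}
where $\sigma$ is, to leading order, the root-mean-square width of the bond angle. We take $e^{-6\sigma^2}=9/11$, or $\sigma=10.48^\circ$, which makes $\lambda_3=0$ and simplifies the analysis. The mean angle is then $109.13^\circ$. The relaxed 3000-atom models of Ref.~\cite{DWB} have a width of $10.4^\circ$, a mean of $109.13^\circ$, and $d=2.36$~{\AA}, and we adopt this $d$.

Table~\ref{tab1} lists the weights up to $l=8$. For $l=9,\dots,12$ one finds $\lambda_l=1.94$, 1.60, 2.24, and 2.09. For $l\ge13$, the bound $|P_l|\le1$ gives $|w_l-1|<0.1431$. Consequently,
\begin{equation}
1.49<\lambda_l<2.67\qquad(l\ge9).
\label{tail}
\end{equation}

\begin{table}[b]
\caption{Weights from Eqs.~\eqref{lam} and \eqref{wsigma} for $\sigma=10.48^\circ$.}
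\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
$l$&$w_l$&$\lambda_l$&$l$&$w_l$&$\lambda_l$\\ \hline
1&0.03289&119.6&5&0.39449&8.140\\
2&0.09547&39.90&6&1.28747&1.107\\
3&2&0&7&1.19520&1.347\\
4&1.02651&1.897&8&0.75433&3.303
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results and Discussion}

\subsection{Existence and position of the FSDP}

The central result is that {\it $K$ has a local minimum in $2.2<k<2.4$}. For constant $u$ large enough to keep $S$ finite there, the structure factor therefore has a maximum in
\begin{equation}
4.4<Q_0d<4.8,
\label{bracket}
\end{equation}
at a position that is independent of $u$. We prove this by bounding $K$ from both sides.

First, $K$ is continuous. Add $m_0^2$ to the sum in Eq.~\eqref{K}. As a quadratic form in $\eta\cas kt$, the result is bounded, and it is strictly positive except along $P_3$, with weights bounded away from zero. The admissible functions form a closed subspace. That subspace does not contain $P_3$, because the even part $\eta\cos kt$ vanishes only if $\eta=0$. The form is thus represented, on even $\eta$, by a positive invertible operator $A(k)$ that is norm-continuous in $k$. Hence the minimum is attained, and $1/(K+1)=\langle\cos kt\;A^{-1}\cos kt\rangle$ is continuous.

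An upper bound follows from any even trial function. Since $\cas^2kt=1+\sin2kt$, Parseval's identity gives $\sum_l(2l+1)m_l^2=\langle\eta^2\rangle$. Using Eq.~\eqref{tail},
\begin{equation}
K\le\frac{\sum_{l=1}^8(2l+1)\lambda_lm_l^2+2.67\,T_\eta}{m_0^2},
\label{upper}
\end{equation}
where $T_\eta=\langle\eta^2\rangle-\sum_{l=0}^8(2l+1)m_l^2$.

For a lower bound, take an odd function $\zeta(t)$ and put $y_l=\langle P_l\,\zeta\cas kt\rangle$. Because $\cas(kt)\cas(-kt)=\cos2kt$, every even $\eta$ satisfies
\begin{equation}
\sum_{l\ge0}(-1)^l(2l+1)m_ly_l=-\langle\eta\,\zeta\cos2kt\rangle=0 .
\label{orth}
\end{equation}
Choose $\zeta$ so that $y_3=0$. Moving the $l=0$ term to one side and applying the Cauchy--Schwarz inequality gives $m_0^2y_0^2\le\sum(2l+1)\lambda_lm_l^2\cdot\sum(2l+1)y_l^2/\lambda_l$, with both sums over $l\ne0,3$. Therefore
\begin{equation}
K\ge\frac{y_0^2}{\sum_{1\le l\le8,\;l\ne3}(2l+1)y_l^2/\lambda_l+T_\zeta/1.49},
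\label{lower}
\end{equation}
where $T_\zeta=\langle\zeta^2\rangle-\sum_{l=0}^8(2l+1)y_l^2$.

We use the trial functions
\begin{align*}
\eta&=1+a_2P_2+a_4P_4+a_6P_6,\\
\zeta&=b_1P_1+b_3P_3+b_5P_5+b_7P_7,
\end{align*}
with $b_1$ fixed by $y_3=0$. The amplitudes are linear combinations of the integrals $I_{l,L}=\langle P_lP_L\cas kt\rangle$. These follow from the spherical Bessel functions $j_l$ and the Legendre recurrence:
\begin{align}
I_{l,0}&=(-1)^{\lfloor l/2\rfloor}j_l(k),\notag\\
(L+1)I_{l,L+1}&=\frac{2L+1}{2l+1}\big[(l+1)I_{l+1,L}+l\,I_{l-1,L}\big]\notag\\
&\quad-L\,I_{l,L-1}.
\label{rec}
\end{align}
Table~\ref{tab2} gives the coefficients and the resulting bounds. Table~\ref{tab3} displays the amplitudes in the three decisive cases. In each of these, the remainder $T$ agrees with the direct sum of the terms $l=9,10,11$, which checks the arithmetic. We find
\begin{equation}
K(2.2)>1.057,\quad K(2.3)<0.971,\quad K(2.4)>0.999 .
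\end{equation}
By continuity, the minimum of $K$ on $[2.2,2.4]$ lies in the interior. This proves Eq.~\eqref{bracket}.

\begin{table*}[t]
\caption{Trial functions and bounds on $K$, rounded outward. The values of $Q$ are for $d=2.36$~{\AA}.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{cc|cc|cc}
$k$&$Q$ (\AAI)&$(b_3,b_5,b_7)$&Lower bound&$(a_2,a_4,a_6)$&Upper bound\\ \hline
1.5&1.27&$(1,0,0)$&10.4&--&--\\
2.0&1.69&--&--&$(-4.30,-5.76,3.64)$&2.32\\
2.1&1.78&$(-0.96,1,-0.64)$&1.458&$(-4.46,-5.20,3.06)$&1.542\\
2.2&1.86&$(-0.52,1,-0.57)$&1.057&$(-4.63,-4.63,2.45)$&1.120\\
2.3&1.95&--&--&$(-4.80,-4.07,1.84)$&0.971\\
2.4&2.03&$(0.52,1,-0.28)$&0.999&$(-4.99,-3.51,1.22)$&1.023\\
2.6&2.20&$(1.5,1,0)$&1.470&$(-5.46,-2.43,0.05)$&1.512\\
2.7&2.29&--&--&$(-5.76,-1.90,-0.52)$&1.87\\
3.1&2.63&$(1,0,0)$&2.10&--&--
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table}[t]
\caption{Amplitudes for the three bounds that establish Eq.~\eqref{bracket}. The last two rows give the numerator and the denominator of Eq.~\eqref{lower} or Eq.~\eqref{upper}. At $k=2.2$ and 2.4, $b_1=-0.64896$ and $-0.56755$, respectively.}
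\label{tab3}
\begin{ruledtabular}
\begin{tabular}{crrr}
$l$&$y_l\,(k=2.2)$&$m_l\,(k=2.3)$&$y_l\,(k=2.4)$\\ \hline
0&$-0.23782$&$1.36820$&$-0.28398$\\
1&$0.07095$&$-0.00185$&$0.00522$\\
2&$-0.15434$&$-0.01387$&$-0.04673$\\
3&$0$&$-0.82894$&$0$\\
4&$0.04823$&$0.22964$&$0.11250$\\
5&$0.04512$&$-0.01331$&$-0.02305$\\
6&$0.03150$&$0.12884$&$0.02047$\\
7&$-0.03719$&$0.12676$&$-0.03002$\\
8&$-0.03226$&$-0.06840$&$-0.02284$\\ \hline
$T$&$0.00616$&$0.0131$&$0.00291$\\
Numerator&$0.05656$&$1.8168$&$0.08065$\\
Denominator&$0.05344$&$1.8720$&$0.08064$
\end{tabular}
\end{ruledtabular}
\end{table}

Where both bounds are available they differ by at most 6\%, so we use the upper values to estimate the shape of $K$. A parabola through $k=2.2$, 2.3, and 2.4 has its minimum $K_0\approx0.965$ at $k_0\approx2.324$, with $K''\approx20$. Hence
\begin{equation}
Q_0\approx\frac{4.65}{d}=1.97~\text{\AA}^{-1}.
\label{Q0}
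\end{equation}
This is an interpolated value, whereas Eq.~\eqref{bracket} is a bound. The measurements~\cite{Xie,Laaziri,Fortner} compiled in Ref.~\cite{DWB} lie between 1.95 and 2.02~{\AAI}, and the models of that work give 1.96--1.97~{\AAI}. No diffraction data enter Eq.~\eqref{Q0}. It lies within 1.5\% of the diamond value $3\pi/2d$, although the calculation contains neither lattice planes nor a preference for staggered bonds.

The result tolerates a considerable failure of the assumption that $u$ is constant. Table~\ref{tab2} shows that $K(2.1)$ and $K(2.6)$ both exceed $K(2.3)$ by more than 0.48. A maximum of $S$ therefore persists in $4.2<Qd<5.2$ for every continuous $u$ that keeps $S$ finite and varies by less than 0.48 over that interval. A small slope $u'=du/dQ$ shifts the peak by
\begin{equation}
\delta Q_0\approx-\frac{4u'}{d^2K''}\approx-\frac{u'}{28~\text{\AA}^2}.
\end{equation}
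We find below that $u\approx0.7$. Even if $u$ fell from this value to zero within 1~{\AAI}, the shift would be only about 0.025~{\AAI}.

The position is also insensitive to the bond-angle width. Differentiating Eq.~\eqref{K} at its minimizer gives
\begin{equation}
\frac{\partial K}{\partial\sigma^2}=\sum_{l\ge1}2l(l+1)(2l+1)\frac{w_l-1}{w_l^2}\,\frac{m_l^2}{m_0^2}.
\label{HF}
\end{equation}
With the trial functions of Table~\ref{tab2}, this is about 16, 16, and 13 at $k=2.2$, 2.3, and 2.4. One degree corresponds to $\delta\sigma^2=0.0064$. It raises $K_0$ by about 0.10 and moves $k_0$ by less than 0.01.

\subsection{Relation between the FSDP and tetrahedral orientations}

The constraint behind the peak does not depend on the Bethe approximation. In any network with equal bond lengths, each bond is seen from its two ends with the same midpoint and opposite directions. For every odd $\zeta$ and every $\bm Q$,
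\begin{equation}
\sum_{i}e^{-i\bm Q\cdot\bm r_i}\sum_{a=1}^4\zeta(t_{ia})\,e^{-ikt_{ia}}=0,
\label{exact}
\end{equation}
where $t_{ia}=\hat{\bm Q}\cdot\bm e_{ia}$. This is the microscopic form of Eq.~\eqref{orth}. It ties the density wave $\rho_0$ to the orientational waves
\[
\rho_l(\bm Q)=\frac14\sum_{i,a}P_l(t_{ia})\,e^{-i\bm Q\cdot\bm r_i}.
\]
A density wave must therefore be accompanied by a wave of bond orientations, and $K$ is the least free energy that this accompaniment costs.

Table~\ref{tab1} shows which orientational waves are available. A regular tetrahedron has no moments of degree 1, 2, or 5. These waves require bond bending and are expensive. The octupolar wave, $l=3$, is free. For that wave, the entropy lost in orienting the tetrahedra is regained in the number of ways of joining them.

The favored wavevector is thus close to the one at which the octupolar wave alone can satisfy the constraints. To locate it approximately, keep only $l=0$ and $l=3$ in Eq.~\eqref{orth}, and impose the two lowest conditions, $\zeta=P_1$ and $\zeta=P_3$. A nonzero solution requires $I_{0,1}I_{3,3}=I_{0,3}I_{3,1}$, or
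\begin{equation}
j_1\left(j_0-\tfrac43j_2+\tfrac{18}{11}j_4-\tfrac{100}{33}j_6\right)=j_3\,(3j_2-4j_4).
\label{res}
\end{equation}
This has a root at $k\approx2.19$, within 6\% of the full result. In the solution of Table~\ref{tab3}, $l=3$ carries 82\% of the orientational weight $\sum_{l\ge1}(2l+1)m_l^2$.

The bond angle is essential here. For the freely jointed network of Sec.~II, $K$ has a {\it maximum} at $Qd=4.49$, almost exactly where the tetrahedral network has its minimum. Rings, on the other hand, are not needed to select the wavelength. This suggests that the periodicity of ring centers found in Ref.~\cite{Zhang} is inherited from the mode described here.

The mechanism can be tested on existing atomistic models. For Gaussian fluctuations, the mean of $\rho_3$ at given $\rho_0$ is set by the minimizer of Eq.~\eqref{K}. The theory therefore predicts that the two waves are in quadrature at the FSDP, with
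\begin{equation}
\frac{|\langle\rho_3\rho_0^*\rangle|}{\langle|\rho_0|^2\rangle}=\left|\frac{m_3}{m_0}\right|\approx0.6 .
\label{pred}
\end{equation}
This ratio is independent of $u(Q)$.

\subsection{Intensity, width, and the radial shells}

The intensity is not predicted. Since $K_0$ is slightly below one, the network without repulsion is marginally unstable to a density wave at $Q_0$, and the finite height is set by $u$. The measured value $S(Q_0)=1.52$~\cite{Xie} gives $u\approx0.69$. The rest of the line shape then follows from Table~\ref{tab2}. At this $u$, the lower bounds give $S<0.10$ at 1.27~{\AAI} and $S<0.56$ at 2.63~{\AAI}, so the peak is well separated on both sides.

The half-maximum points satisfy $K=K_0+1/S(Q_0)\approx1.62$. Interpolation places them at $k\approx2.09$ and 2.63, which gives a full width
\begin{equation}
\Gamma\approx0.46~\text{\AA}^{-1}.
\end{equation}
The x-ray widths quoted in Ref.~\cite{DWB} are 0.54 and 0.57~{\AAI}, so the theory is 15--20\% too narrow. For the neutron data, with a height of 1.37, it gives 0.49~{\AAI} against a quoted 0.77~{\AAI}, which is a larger discrepancy.

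Two trends seen in Ref.~\cite{DWB} follow with the correct sign. First, the parabolic approximation gives $\Gamma\propto S(Q_0)^{-1/2}$, so the width and the height are anticorrelated. Second, Eq.~\eqref{HF} shows that a broader bond-angle distribution lowers the peak. First-principles relaxation widened the distribution in that work by about $1.1^\circ$. At fixed $u$ this would lower the peak by about 14\%, somewhat more than the reported changes of up to 12\%.

The real-space consequences can be estimated by treating the peak as a Lorentzian. Its contribution to the reduced pair-correlation function is
\begin{equation}
G(r)\approx Q_0\,\Gamma\,S(Q_0)\,e^{-r/\xi}\sin Q_0r,\qquad \xi=\frac2\Gamma .
\label{G}
\end{equation}
We obtain $\xi\approx4.3$~{\AA}, close to the 4.5~{\AA} of Ref.~\cite{Zhang}. The fraction of the peak height that comes from distances beyond $R$ is about $e^{-R/\xi}$. This is 3\% at 15~{\AA} and 1\% at 20~{\AA}, which accounts for the ranges found in Refs.~\cite{DWB,DEB}. After the first quarter period, the crests of Eq.~\eqref{G} fall at 4.0, 7.2, and 10.4~{\AA}. The second, fourth, and sixth radial shells lie at 3.8, 7.24, and 10.74~{\AA}. This phase matching was noted in Ref.~\cite{DWB}, where either $Q_0$ or the shell radii had to be supplied. Here the crest positions follow from $d$ and $\sigma$.

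We can also correct the proposed relation between $Q_0$ and the second shell. The root-mean-square second-neighbor distance is $\bar R_2=d\,(2-2\langle\cos\theta\rangle)^{1/2}=1.626\,d$, so Eq.~\eqref{Q0} reads
\begin{equation}
Q_0\bar R_2\approx7.56 .
\label{R2}
\end{equation}
The exponent in this relation is exact for the uniform rescaling used in Ref.~\cite{DWB}. Multiplying all coordinates by $c$ replaces $S(Q)$ by $S(cQ)$, and hence $Q_0$ by $Q_0/c$. If the shell boundaries are rescaled with the cell, $Q_0\langle R_2\rangle$ is constant, while $Q_0\langle R_2^3\rangle$ varies as $n_0^{-2/3}$. The latter changes by 4.6\% between 2.15 and 2.30~g\,cm$^{-3}$, so the inverse-cube relation can hold only over a narrow range of density.

The limits of the calculation should be kept in view. We have no a priori bound on the errors of approximations (i) and (ii), and their support is the comparison with experiment. Bond-length disorder is omitted. We have proved that $K$ has a minimum in the interval of Eq.~\eqref{bracket}, but not that it is the only one at nonzero $k$ below the principal peak. Finally, $u$ cannot be constant at all wavevectors. It must exceed one at $Q=0$, where $K=0$, and it must vanish at large $Q$. We therefore make no claim about the long-wavelength limit or about the principal peak.

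\section{Conclusions}

We have derived the FSDP of {\asi} from the geometry of a single tetrahedral unit and the requirement that all bonds be joined. The results are as follows.
1) In the Bethe approximation, the structure factor is given by Eqs.~\eqref{main} and \eqref{K}, in which the bonding geometry enters only through the bond length and the bond-angle distribution.
2) For the bond-angle width of {\asi} and a constant residual repulsion, this structure factor provably has a peak in $4.4<Qd<4.8$. Its interpolated position, 1.97~{\AAI}, agrees with experiment without any fitted parameter or medium-range input.
3) The peak arises from the locking of a density wave to an octupolar wave of tetrahedral orientations. Equation~\eqref{pred} provides a parameter-free test of this mechanism.
4) With one constant fixed by the height, the theory gives the width to within 15--20\% of the x-ray values. The 15--20~{\AA} range and the role of the even shells follow as consequences, and the inverse-cube relation is replaced by $Q_0\bar R_2\approx7.56$.
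A calculation of $u(Q)$, and with it the absolute intensity, remains open.

\begin{thebibliography}{99}
\bibitem{Elliott} S. R. Elliott, Phys. Rev. Lett. {\bf 67}, 711 (1991).
\bibitem{Gaskell} P. H. Gaskell and D. J. Wallis, Phys. Rev. Lett. {\bf 76}, 66 (1996).
\bibitem{Uhlherr} A. Uhlherr and S. R. Elliott, J. Phys.: Condens. Matter {\bf 6}, L99 (1994).
\bibitem{DWB} D. Dahal, H. Warren, and P. Biswas, arXiv:2010.16096 (2020).
\bibitem{DEB} D. Dahal, S. R. Elliott, and P. Biswas, arXiv:2202.13241 (2022).
\bibitem{Zhang} Z. Zhang, S. R. Elliott, Y. Wang, and W. Kob, arXiv:2610.19620 (2026).
\bibitem{Christie} J. K. Christie, S. N. Taraskin, and S. R. Elliott, Phys. Rev. B {\bf 70}, 134207 (2004).
\bibitem{Shi} R. Shi and H. Tanaka, Sci. Adv. {\bf 5}, eaav3194 (2019).
\bibitem{Temkin} R. J. Temkin, W. Paul, and G. A. N. Connell, Adv. Phys. {\bf 22}, 581 (1973).
\bibitem{Bethe} H. A. Bethe, Proc. R. Soc. London A {\bf 150}, 552 (1935).
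\bibitem{LGK} I. M. Lifshitz, A. Yu. Grosberg, and A. R. Khokhlov, Rev. Mod. Phys. {\bf 50}, 683 (1978).
\bibitem{Wertheim} M. S. Wertheim, J. Stat. Phys. {\bf 35}, 19 (1984); {\bf 42}, 459 (1986).
\bibitem{Stopper} D. Stopper, F. Hirschmann, M. Oettel, and R. Roth, J. Chem. Phys. {\bf 149}, 224503 (2018).
\bibitem{Simon} A. Simon {\it et al.}, arXiv:2411.06973 (2024).
\bibitem{Saika} I. Saika-Voivod, F. Smallenburg, and F. Sciortino, arXiv:1309.2198 (2013).
\bibitem{Leibler} L. Leibler, Macromolecules {\bf 13}, 1602 (1980).
\bibitem{Xie} R. Xie {\it et al.}, Proc. Natl. Acad. Sci. USA {\bf 110}, 13250 (2013).
\bibitem{Laaziri} K. Laaziri {\it et al.}, Phys. Rev. B {\bf 60}, 13520 (1999).
\bibitem{Fortner} J. Fortner and J. S. Lannin, Phys. Rev. B {\bf 39}, 5527 (1989).
\end{thebibliography}

\end{document}
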